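\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\hH}{\hat{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bin}{\mathrm{Binom}}
\newcommand{\SU}{\mathrm{SU}(2)}
\allowdisplaybreaks

\title{The Entanglement-Assisted Capacity Region\\ of the Quantum Adder Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a multiple access channel in which each of $K$ transmitters sends one qubit and the receiver obtains the $K$ qubits in a uniformly random order. Klimovitch and Winter introduced this quantum binary adder channel and showed that entanglement between each transmitter and the receiver supports a sum-rate $C_K\sim\frac32\log K$. They proved optimality only for two transmitters with unitary, symbol-by-symbol encoders. We determine the entanglement-assisted capacity region for every $K$ and arbitrary encoders: a rate vector is achievable if and only if every set of $s$ transmitters has sum-rate at most $C_s$. The converse rests on a sharp entropy inequality for independent qubits, a quantum counterpart of the theorem that fair bits maximize the entropy of a sum of independent bits. We also show that arbitrary entanglement among all parties, together with unlimited quantum feedback, adds at most $\frac32\log\log K+O(1)$ to the sum capacity. Without assistance, separable codewords gain asymptotically at most $0.45$ bits over the classical adder channel, and no code has sum-rate above $\frac34\log K+O(1)$.
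\end{abstract}

\section{Introduction}
When many devices share a medium, the receiver often learns what was sent without learning who sent it. The basic model of this effect is the binary adder channel. Each of $K$ transmitters sends a bit, and the receiver sees the sum of the bits or, equivalently, the bits in a random order. The capacity region of this multiple access channel (MAC) has a simple form. Every set of $s$ transmitters is limited to the entropy of the $\Bin(s,\frac12)$ distribution, and there are no other constraints \cite{chang,mateev,shepp}. Anonymity thus reduces the sum capacity from $K$ bits to about $\frac12\log_2K$ bits.

Klimovitch and Winter \cite{KW} define the quantum binary adder channel by replacing the bits with qubits. The channel is the natural benchmark for anonymous quantum access, since every permutation-invariant MAC with qubit inputs is a degraded version of it. Letting each transmitter share a Bell pair with the receiver and modulate it as in dense coding \cite{BW}, they obtain a sum-rate that is asymptotically three times the classical one \cite[Sec.~VI]{KW}.

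Whether this scheme is optimal is left unresolved in \cite{KW}. For two transmitters, the converse given there assumes unitary encoders that act on one channel use at a time, and the removal of each restriction is listed as open \cite[Sec.~V-C]{KW}. For more transmitters, only an achievable sum-rate is given. The general formulas for entanglement-assisted MACs \cite{HDW,shi} do not immediately close the gap. They describe the region through a regularized expression, and even the sum-rate, which is single-letter \cite{HDW}, is a maximum over the nonconvex set of product inputs. Allowing the transmitters to cooperate gives an upper bound of about $3\log K$, twice the achievable value.

\subsection{Our Contributions and Related Works}
We find the entanglement-assisted capacity region of the quantum adder channel for every number of transmitters (Theorem~\ref{thm:main}). It has the same form as the classical region, with the binomial entropy replaced by the sum-rate of \cite{KW}. One Bell pair per transmitter and channel use achieves the whole region. To our knowledge, the converse is new for all $K\geq3$, and so is the achievability of the full region.

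The main difficulty is to identify the best input. In the classical problem, this is done by Mateev \cite{mateev} and by Shepp and Olkin \cite{shepp}. In the quantum problem, the transmitters' states need not commute. We remove the noncommutativity by measuring all qubits along one random axis, which expresses the relevant function of the total spin as an average of a convex function of a classical sum. Hoeffding's comparison theorem \cite{hoeffding} and a second-derivative estimate in the spirit of \cite{shepp} then give a sharp inequality. Achievability uses Winter's coding theorem \cite{winter} and the spectrum of an operator that also appears in port-based teleportation \cite{IH,multiport}. We show that this spectrum makes interference from decoded transmitters cancel exactly.

We next allow stronger resources. Entanglement among transmitters can increase MAC capacity \cite{KW,leditzky,PDB}, and feedback schemes for the two-transmitter quantum adder channel are studied in \cite{levi}. Theorem~\ref{thm:fb} shows that no combination of entanglement and quantum feedback changes the leading term $\frac32\log K$. The proof is a cut-set argument that combines Bowen's treatment of quantum feedback \cite{bowen} with a randomly chosen cut. Cut-set bounds for many transmitters with feedback, and the $\log\log K$ terms that they produce, are familiar from the Gaussian MAC \cite{thomas,kramer}.

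Finally, we remove all assistance. For two transmitters and product codewords, the capacity region is the classical one \cite[Sec.~III]{KW}. Theorem~\ref{thm:un} extends this conclusion to the sum capacity of many transmitters, up to a bounded gap. For codewords that are entangled across channel uses, it gives the bound $\frac34\log K+O(1)$. We do not determine the unassisted capacity for such codewords.

\subsection{Paper Organization}
Section~\ref{sec:setup} defines the channel and the codes and states four entropy lemmas. Section~\ref{sec:main} gives the capacity results, and Section~\ref{sec:proofs} derives them from the lemmas. Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:conc} lists the remaining questions. The lemmas are proved in the appendices.

\section{Problem Setup}\label{sec:setup}
Let $[K]=\{1,\dots,K\}$. For $\cS\subseteq[K]$, we write $A_\cS=(A_i\colon i\in\cS)$. Logarithms are natural unless a value is stated in bits. We use $H$, $I$, and $D$ for von Neumann entropy, mutual information, and relative entropy, and $\mathbb I$ for the identity operator. The vector of Pauli matrices is $\sigma$, and the qubit state with Bloch vector $r$ is $\frac12(\mathbb I+r\cdot\sigma)$. All systems are finite-dimensional. The letter $c$ denotes an absolute constant whose value may change between occurrences.

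\subsection{The Channel}
Let $U_\pi$ permute $K$ qubits according to $\pi$. The \emph{quantum adder channel} is
\begin{align}
\cA_K(\rho)=\frac1{K!}\sum_{\pi}U_\pi\rho U_\pi^\dagger .
\end{align}
Its inputs are $A_1,\dots,A_K$, and we denote its output by $\tilde B$. The channel is memoryless.

We use the Schur--Weyl decomposition
\begin{align}
(\mathbb C^2)^{\otimes K}=\bigoplus_{j}V_j\otimes P_j, \label{eq:SW}
\end{align}
where the spin $j$ ranges over the nonnegative members of $\{\frac K2,\frac K2-1,\dots\}$. The group $\SU$ acts irreducibly on $V_j$, the permutations act irreducibly on $P_j$, and these spaces have dimensions
\begin{align}
d_j=2j+1,\qquad f_{K,j}=\frac{d_j\,K!}{(\frac K2+j+1)!\,(\frac K2-j)!}. \label{eq:dims}
\end{align}
Let $\Pi_j$ project onto $V_j\otimes P_j$. By Schur's lemma,
\begin{align}
\cA_K(\rho)=\bigoplus_j\tr_{P_j}(\Pi_j\rho\Pi_j)\otimes\frac{\mathbb I_{P_j}}{f_{K,j}}. \label{eq:schur}
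\end{align}
Discarding the maximally mixed factors gives a channel $\cN_K$ whose output $B$ consists of a classical spin value $J$ and a state on $V_J$. The receiver can convert $B$ and $\tilde B$ into each other, so we work mostly with $B$.

\subsection{Code Definition}
Transmitter $i$ has a message $W_i$ that is uniform on $[M_i]$. The messages are independent of each other and of all shared states. Transmitter $i$ sends the qubit $A_{i,t}$ at time $t\in[n]$. At the end, the receiver measures all of its systems to estimate $W_{[K]}$.

\begin{definition}
We consider three classes of codes.
\begin{enumerate}
\item In an \emph{entanglement-assisted} code, transmitter $i$ and the receiver share an arbitrary state on systems $T_iE_i$, and the joint state is a tensor product over $i$. Transmitter $i$ applies an arbitrary message-dependent channel from $T_i$ to $A_i^n$.
\item In a \emph{fully assisted} code, all $K+1$ parties share an arbitrary state. At each time, every transmitter applies a message-dependent channel to its memory, producing its input qubit and a new memory. After each channel use, the receiver processes its systems arbitrarily and sends a quantum system of any size to each transmitter.
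\item In an \emph{unassisted} code, transmitter $i$ sends a message-dependent state of $A_i^n$, called a codeword. The code is \emph{separable} if each codeword is a mixture of tensor products over the $n$ channel uses.
\end{enumerate}
A rate vector $(R_1,\dots,R_K)$ is achievable in a class if the class contains codes with $\liminf_n\frac1n\log M_i\geq R_i$ for all $i$ and vanishing average error probability. The capacity region is the closure of the set of achievable vectors, and the sum capacity is the maximum of $\sum_iR_i$ over that region.
\end{definition}

The first class is the model of \cite{HDW}. It contains the codes of \cite[Secs.~V-B and~VI]{KW}, with arbitrary block encoders allowed.

\subsection{Entropy Definitions}
For a channel output $B$ and any other system $E$, define
\begin{align}
\hH(B|E)&\triangleq H(B|E)+\bbE[\log d_J] \label{eq:hH}\\
&=-D(\omega_{BE}\|\Lambda\otimes\omega_E), \label{eq:hHD}
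\end{align}
where $\omega_{BE}$ is the joint state and $\Lambda=\bigoplus_jd_j\mathbb I_{V_j}$. We write $\hH(B)$ when $E$ is trivial. Since $J$ is classical and a system of dimension $d_j$ has conditional entropy at least $-\log d_j$, the quantity in \eqref{eq:hH} is nonnegative. Together with strong subadditivity, this gives
\begin{align}
0\leq\hH(B|EE')\leq\hH(B|E). \label{eq:mono}
\end{align}
For $n$ outputs, let $\hH(B^n|E)=H(B^n|E)+\sum_t\bbE[\log d_{J_t}]$. Then
\begin{align}
\hH(B^n|E)&=\sum_{t=1}^n\hH(B_t|B^{t-1}E), \label{eq:chain}\\
I(W;B^n|E)&=\hH(B^n|E)-\hH(B^n|EW). \label{eq:MI}
\end{align}
Thus $\hH$ behaves like the entropy of a discrete classical output.

When all inputs are independent and maximally mixed, $J$ has distribution $p_K(j)=2^{-K}d_jf_{K,j}$, and $\hH(B)$ equals
\begin{align}
C_K\triangleq\sum_jp_K(j)\log\frac{d_j^2}{p_K(j)}. \label{eq:CK}
\end{align}
We set $C_0=0$. Expression \eqref{eq:CK} is a rearrangement of the sum-rate in \cite[Sec.~VI]{KW}.

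Four properties of $\hH$ drive our results. The first identifies the best product input.

\begin{lemma}\label{lem:max}
For every product input $\rho_1\otimes\dots\otimes\rho_K$,
\begin{align}
\hH(B)\leq C_K .
\end{align}
\end{lemma}

The second shows that a qubit whose purification is held by the receiver causes no interference, although its position in the output is unknown.

\begin{lemma}\label{lem:cancel}
Let the inputs in $\cS\subseteq[K]$ be maximally mixed, and let each input $A_i$ with $i\in\cT=[K]\setminus\cS$ form a Bell pair with a qubit $E_i$, independently over the transmitters. Then
\begin{align}
\hH(B|E_\cT)=C_{|\cS|}.
\end{align}
\end{lemma}

The third applies to inputs with arbitrary correlations. Here and below, $B_\cS$ denotes the output of $\cN_{|\cS|}$ applied to $A_\cS$.

\begin{lemma}\label{lem:cut}
Fix any state of $A_{[K]}$ and an integer $1\leq m\leq K/2$. Let $\cT$ be a uniformly random $m$-subset of $[K]$, and let $\cS=[K]\setminus\cT$. Then
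\begin{align}
\bbE_\cT\big[\hH(B_\cS|A_\cT)\big]\leq3\log K-\frac32\log m+c .
\end{align}
\end{lemma}

The last bounds the noise that independent qubits create.

\begin{lemma}\label{lem:min}
Let the state of the inputs and of $E=E_{[K]}$ and $E'=E'_{[K]}$ be a product $\bigotimes_i\rho_{A_iE_iE'_i}$. Then
\begin{align}
\hH(B)&\geq\log(K+1), \label{eq:min1}\\
\hH(B|E)+\hH(B|E')&\geq\frac32\log K-c. \label{eq:min2}
\end{align}
\end{lemma}

The proofs appear in Appendices~\ref{app:max}--\ref{app:min}, in the same order.

\section{Main Result}\label{sec:main}
\subsection{The Capacity Region}
\begin{theorem}\label{thm:main}
For every $K\geq1$, the entanglement-assisted capacity region of the quantum adder channel is the set of nonnegative vectors $(R_1,\dots,R_K)$ such that
\begin{align}
\sum_{i\in\cS}R_i\leq C_{|\cS|}\quad\text{for all }\cS\subseteq[K]. \label{eq:region}
\end{align}
The region is achieved with one Bell pair per transmitter and channel use and with Pauli encoders.
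\end{theorem}

In particular, non-unitary encoders, block encoders, and additional transmitter--receiver entanglement give no gain. This removes both restrictions in \cite[Sec.~V-C]{KW} for the maximally entangled setting.

\begin{corollary}\label{cor:sum}
The entanglement-assisted sum capacity is $C_K$, and it is attained at the equal-rate point. As $K\to\infty$,
\begin{align}
C_K=\frac32\log K+\frac12\log\frac{\pi e^3}{8}+o(1). \label{eq:asym}
\end{align}
\end{corollary}

\subsection{Stronger and Weaker Resources}
The coefficient $\frac32$ in \eqref{eq:asym} does not depend on the restrictions in the entanglement-assisted model.

\begin{theorem}\label{thm:fb}
As $K\to\infty$, the fully assisted sum capacity satisfies
\begin{align}
C_K\leq C^{\rm full}_K\leq\frac32\log K+\frac32\log\log K+O(1).
\end{align}
\end{theorem}

Without assistance, at least half of the leading term is lost. Let $h_K$ be the entropy of $\Bin(K,\frac12)$, which is the sum capacity of the classical adder channel.

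\begin{theorem}\label{thm:un}
The sum capacities $C^{\rm sep}_K$ of separable codes and $C^{\rm un}_K$ of all unassisted codes satisfy
\begin{align}
h_K\leq C^{\rm sep}_K&\leq C_K-\log(K+1), \label{eq:sep}\\
h_K\leq C^{\rm un}_K&\leq\frac34\log K+c. \label{eq:un}
\end{align}
\end{theorem}

Since $h_K=\frac12\log\frac{\pi eK}{2}+o(1)$, the gap between the two sides of \eqref{eq:sep} converges to $1-\log2$ nats, which is less than $0.45$ bits.

\subsection{Comparison With the Existing Results}
If the transmitters merge into one, then \eqref{eq:schur} limits the rate to $\log\sum_jd_j^2=\log\binom{K+3}{3}\sim3\log K$ with assistance and to $\log\sum_jd_j\sim2\log K$ without it. Theorems~\ref{thm:fb} and~\ref{thm:un} lower these coefficients to $\frac32$ and $\frac34$. Table~\ref{tab} compares the bounds for small $K$.\footnote{The formula in \cite{KW} also evaluates to $4.601$ bits at $K=4$. The value $5.057$ printed there appears to be a misprint.} For $K=2$, the bound in \eqref{eq:sep} is weaker than the exact value of $1.5$ bits from \cite[Sec.~III]{KW}.

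\begin{table}[t]
\caption{Sum-rates in bits per channel use}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$K$ & 1 & 2 & 3 & 4 & 5\\ \hline
Classical, $h_K$ & 1 & 1.500 & 1.811 & 2.031 & 2.198\\
Upper bound in \eqref{eq:sep} & 1 & 1.604 & 2.000 & 2.279 & 2.487\\
Assisted, $C_K$ & 2 & 3.189 & 4.000 & 4.601 & 5.072\\
Assisted, cooperative & 2 & 3.322 & 4.322 & 5.129 & 5.807\\ \hline
\end{tabular}
\end{table}

\section{The Code and Its Performance}\label{sec:proofs}
\subsection{Code Design}
We use the modulation of \cite{KW}. For each channel use, transmitter $i$ holds half of a Bell pair whose other half is the receiver's qubit $E_i$. The transmitter applies one of the four Pauli operators, indexed by $X_i$, and sends its qubit. This creates a memoryless MAC with classical inputs $X_{[K]}$ and quantum output $BE$, where $E=E_{[K]}$.

Winter's theorem \cite{winter} states that for any such channel and any independent inputs, the capacity region contains all nonnegative rate vectors with
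\begin{align}
\sum_{i\in\cS}R_i\leq I(X_\cS;BE|X_{[K]\setminus\cS})\quad\text{for all }\cS\subseteq[K]. \label{eq:winter}
\end{align}
We take each $X_i$ to be uniform.

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\cS$, and let $s=|\cS|$ and $\cT=[K]\setminus\cS$.

\emph{Achievability:} A Pauli operator on one half of a Bell pair is equivalent to a Pauli operator on the other half, and a uniformly random Pauli operator makes the pair maximally mixed. Hence, given $X_\cT$, the state of $BE$ equals $\omega_{BE_\cT}\otimes2^{-s}\mathbb I_{E_\cS}$ up to a unitary on $E_\cT$, where $\omega_{BE_\cT}$ is the state in Lemma~\ref{lem:cancel}. By that lemma,
\begin{align}
H(BE|X_\cT)=C_s-\bbE[\log d_J]+K\log2, \label{eq:HBE}
\end{align}
where $J\sim p_K$ for every $\cS$. Subtracting from \eqref{eq:HBE} the same identity for $\cS=\emptyset$ gives
\begin{align}
I(X_\cS;BE|X_\cT)=C_s. \label{eq:Cs}
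\end{align}
Therefore \eqref{eq:winter} coincides with \eqref{eq:region}.

\emph{Converse:} Take an entanglement-assisted code with error probability $\epsilon$. Shuffling the qubits in $\cS$ first does not change the result of shuffling all $K$ qubits. The receiver's systems can therefore be generated from $B_\cS^n$ and $G\triangleq(E_{[K]},A_\cT^n)$. The system $G$ is independent of $W_\cS$, since local operations on $T_\cS$ do not affect it. Fano's inequality and data processing give
\begin{align}
(1-\epsilon)\sum_{i\in\cS}\log M_i-\log2&\leq I(W_\cS;B_\cS^n|G) \label{eq:fano}\\
&\leq\sum_{t=1}^n\hH(B_{\cS,t}), \label{eq:single}
\end{align}
where \eqref{eq:single} follows from \eqref{eq:mono}--\eqref{eq:MI}. The pairs $(W_i,T_i)$ are independent across transmitters. Thus the input $A_{\cS,t}$, averaged over the messages, is a product state. By Lemma~\ref{lem:max}, the right side of \eqref{eq:single} is at most $nC_s$. Dividing by $n$ and letting $n\to\infty$ completes the proof.

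\subsection{Proof of Corollary~\ref{cor:sum}}
For the equal-rate point, we use the chain rule argument for permutation-invariant MACs in \cite[Lemma~2]{YKE}. By \eqref{eq:Cs} and symmetry, for $0\leq s<K$,
\begin{align}
C_{s+1}-C_s=I(X_1;BE|X_{s+2},\dots,X_K).
\end{align}
Conditioning on fewer independent inputs cannot increase this mutual information, so $C_s$ is concave in $s$. Since $C_0=0$, we have $sC_K/K\leq C_s$. The point $R_i=C_K/K$ therefore satisfies \eqref{eq:region}.

For \eqref{eq:asym}, let $N=K+1$, let $Z\sim\Bin(N,\frac12)$ have probability mass function $b$, and let $\xi=(N-2Z)/\sqrt N$. By \eqref{eq:dims}, $p_K(j)=2d_j^2\,b(\frac K2-j)/N$. The symmetry of $b$ then gives
\begin{align}
C_K=\log\frac N2-\bbE[\xi^2\log b(Z)].
\end{align}
By Stirling's formula, $-\log b(Z)=\frac12\log\frac{\pi N}2+\frac{\xi^2}2+O(N^{-1/3})$ uniformly on $\{|\xi|\leq N^{1/6}\}$. The complement has probability at most $2e^{-N^{1/3}/2}$, and all quantities are polynomially bounded there. Using $\bbE[\xi^2]=1$ and $\bbE[\xi^4]\to3$ yields \eqref{eq:asym}.

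\subsection{Proof of Theorem~\ref{thm:fb}}
The lower bound follows from Theorem~\ref{thm:main}. For the upper bound, fix a fully assisted code with error probability $\epsilon$ and a partition $[K]=\cS\cup\cT$ with $|\cT|=m$.

Merge the transmitters in $\cT$ with the receiver. At time $t$, give the merged party $B_{\cS,t}$. It holds $A_{\cT,t}$, so it can generate the true channel output and run the original code. The joint state $\rho_t$ of the $K$ inputs at time $t$ is therefore the same for every partition.

Let $G_t$ be everything that the merged party holds just before it obtains $B_{\cS,t}$, and let $G_{n+1}$ be its final system. The system $G_1$ is independent of $W_\cS$. The system $G_{t+1}$ is obtained from $G_tB_{\cS,t}$ by local processing, because sending feedback to $\cS$ amounts to discarding a subsystem. Hence
\begin{align}
I(W_\cS;G_{t+1})-I(W_\cS;G_t)&\leq I(W_\cS;B_{\cS,t}|G_t)\notag\\
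&\leq\hH(B_{\cS,t}|A_{\cT,t}),
\end{align}
where the last step uses \eqref{eq:mono}, \eqref{eq:MI}, and the fact that $G_t$ contains $A_{\cT,t}$. Summing over $t$ and applying Fano's inequality,
\begin{align}
(1-\epsilon)\sum_{i\in\cS}\log M_i\leq\sum_{t=1}^n\hH(B_{\cS,t}|A_{\cT,t})+\log2 .
\end{align}
Average this inequality over all $\cT$ of size $m\leq K/2$, and apply Lemma~\ref{lem:cut} to each $\rho_t$. In the limit $n\to\infty$,
\begin{align}
\Big(1-\frac mK\Big)C_K^{\rm full}\leq3\log K-\frac32\log m+c .
\end{align}
Choose $m=\lceil K/\log K\rceil$. The right side is at most $\frac32\log(K\log K)+c$, and $(1-m/K)^{-1}=1+O(1/\log K)$. The theorem follows.

\subsection{Proof of Theorem~\ref{thm:un}}
Sending computational basis states and measuring in that basis reproduces the classical adder channel, which gives the lower bounds. For the upper bounds, let $W=W_{[K]}$. By \eqref{eq:mono}--\eqref{eq:MI} and Lemma~\ref{lem:max}, any unassisted code satisfies
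\begin{align}
I(W;B^n)\leq nC_K-\hH(B^n|W). \label{eq:unMI}
\end{align}

For a separable code, condition additionally on the classical variables that select a product state from each mixture. This cannot increase $\hH(B^n|W)$, and it makes the input a product over both transmitters and times. Thus $\hH(B^n|W)\geq n\log(K+1)$ by \eqref{eq:min1}.

For a general code, fix $W=w$. Let $E_t$ collect all inputs before time $t$, and let $E'_t$ collect all inputs after time $t$. The past outputs can be generated from $E_t$, and the future outputs from $E'_t$. Applying \eqref{eq:chain} forward and backward in time, followed by data processing, gives
\begin{align}
2\hH(B^n)\geq\sum_{t=1}^n\big(\hH(B_t|E_t)+\hH(B_t|E'_t)\big).
\end{align}
Given $w$, the input is a product over transmitters, so \eqref{eq:min2} applies to each term. Hence $\hH(B^n|W)\geq n(\frac34\log K-c)$.

Substituting these bounds into \eqref{eq:unMI} and using Fano's inequality and \eqref{eq:asym} proves \eqref{eq:sep} and \eqref{eq:un}.

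\section{Discussion of the Main Result}\label{sec:disc}
\subsection{Other Permutation-Invariant Channels}
Let $\mathcal M$ be a MAC with $K$ qubit inputs such that $\mathcal M(U_\pi\rho U_\pi^\dagger)=\mathcal M(\rho)$ for all $\pi$ and $\rho$. Then $\mathcal M=\mathcal M\circ\cA_K$, so every converse in Section~\ref{sec:main} applies to $\mathcal M$. In particular, \eqref{eq:region} is the largest entanglement-assisted capacity region that any such channel has.

\subsection{Discussion of the Unassisted Converse}
The bound on $\hH(B^n|W)$ used for \eqref{eq:un} cannot be improved for individual codewords. Suppose that every transmitter sends a singlet over two channel uses. With probability $p_K(j)$, both outputs have spin $j$ and form a maximally entangled state on $V_j\otimes V_j$. Then $\hH(B^2)=C_K$, which is $\frac34\log K+O(1)$ per use. This parallels the result of Lyons and Walck \cite{lyons} that $n$-qubit pure states have local unitary orbits of dimension at least $3n/2$, a value attained by products of singlets. The example carries no information, so it does not show that \eqref{eq:un} is tight. It does show that a better converse must bound the two terms of \eqref{eq:MI} together.

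\section{Conclusion}\label{sec:conc}
The entanglement-assisted capacity region of the quantum adder channel is given by \eqref{eq:region} for every number of transmitters, and the dense coding scheme of \cite{KW} is optimal. Arbitrary entanglement and quantum feedback leave the leading term $\frac32\log K$ unchanged. Asymptotically, assistance multiplies the sum capacity by exactly $3$ relative to separable codes and by a factor between $2$ and $3$ relative to all unassisted codes.

The following questions remain.
\begin{itemize}
\item \textit{Entangled codewords:} The coefficient of $\log K$ in the unassisted sum capacity is only known to lie between $\frac12$ and $\frac34$.
\item \textit{Lower-order gains:} We do not know whether the $\log\log K$ term in Theorem~\ref{thm:fb} is achievable. Our results also do not address the conjecture in \cite[Sec.~IV]{KW} on two transmitters that share partial entanglement with each other.
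\item \textit{Larger inputs:} The proof of Lemma~\ref{lem:max} is specific to qubits. Its extension to inputs of higher dimension is open.
\end{itemize}

\appendices
\section{Proof of Lemma~\ref{lem:max}}\label{app:max}
Define
\begin{align}
a(j)&\triangleq\log\Big[\big(\tfrac K2+j+1\big)!\,\big(\tfrac K2-j\big)!\Big]=\log\frac{K!\,d_j}{f_{K,j}},\\
\delta(x)&\triangleq\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x).
\end{align}
By \eqref{eq:schur}, $H(\tilde B)=H(B)+\bbE[\log f_{K,J}]$. Hence
\begin{align}
\hH(B)=H(\tilde B)+\bbE[a(J)]-\log K!\,. \label{eq:split}
\end{align}
Let $\bar r$ be the Bloch vector of $\frac1K\sum_i\rho_i$, and let $r=|\bar r|$. Every qubit of $\tilde B$ has Bloch vector $\bar r$, so subadditivity gives $H(\tilde B)\leq K\log2-K\delta(r)$. For maximally mixed inputs, $H(\tilde B)=K\log2$ and \eqref{eq:split} equals $C_K$. It therefore suffices to prove that
\begin{align}
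\bbE[a(J)]\leq\sum_jp_K(j)a(j)+K\delta(r). \label{eq:goal}
\end{align}
For $K=1$, $J$ is constant and \eqref{eq:goal} is immediate. Assume that $K\geq2$.

\subsection{Reduction to a Classical Sum}
Draw $v$ uniformly from the unit sphere in $\mathbb R^3$, measure $v\cdot\sigma$ on every input qubit, and let $Y$ be the number of outcomes $+1$. On $V_j\otimes P_j$, the projector onto $\{Y=y\}$ is zero if $|y-\frac K2|>j$. Otherwise, it is a rank-one projector on $V_j$ tensored with $\mathbb I_{P_j}$, and its average over $v$ is $\Pi_j/d_j$ by Schur's lemma. Thus $Y$ has the same distribution as a uniform element of $\{\frac K2-J,\dots,\frac K2+J\}$.

For $y\in\{0,\dots,K\}$, define
\begin{align}
u(y)&\triangleq\log y!+\Big(y-\frac{K-1}2\Big)\log(y+1),\\
\phi(y)&\triangleq u(y)+u(K-y).
\end{align}
We claim that
\begin{align}
\sum_{y\colon|y-K/2|\leq j}\phi(y)=d_j\,a(j). \label{eq:abel}
\end{align}
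To see this, put $y=\frac K2+j$. Substitution gives
\begin{align}
\phi(y)=\phi(K-y)=a(j)+\Big(j-\frac12\Big)\log\frac{y+1}{K-y+1}.
\end{align}
The last term vanishes for $j=0$ and $j=\frac12$, which proves \eqref{eq:abel} in those cases. For $j\geq1$, the logarithm equals $a(j)-a(j-1)$, so $2\phi(y)=d_ja(j)-d_{j-1}a(j-1)$. The claim follows by induction. Consequently,
\begin{align}
\bbE[a(J)]=\bbE[\phi(Y)]. \label{eq:aphi}
\end{align}

\subsection{Second Differences}
Write $\Delta^2u(y)=u(y+2)-2u(y+1)+u(y)$. Since
\begin{align*}
u(y)=\log y!+(y+1)\log(y+1)-\frac{K+1}2\log(y+1),
\end{align*}
setting $z=y+2$ gives
\begin{align}
\Delta^2u(y)=\log\frac z{z-1}+2z\,\delta\Big(\frac1z\Big)+\frac{K+1}2\log\frac{z^2}{z^2-1}. \label{eq:d2u}
\end{align}
All three terms are positive. Since $\Delta^2\phi(y)=\Delta^2u(y)+\Delta^2u(K-2-y)$, the function $\phi$ is strictly convex.

We also need an upper bound on \eqref{eq:d2u}. Its two logarithms are at most $\frac1{z-1}$ and $\frac1{z(z-1)}$, respectively. The series $2\delta(x)=\sum_{k\geq1}\frac{x^{2k}}{k(2k-1)}$ gives
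\begin{align}
2z\,\delta\Big(\frac1z\Big)\leq\frac1z+\frac1{6z(z^2-1)}\leq\frac1z+\frac1{2z(z-1)}.
\end{align}
Adding these estimates and using $\frac1z+\frac1{z(z-1)}=\frac1{z-1}$, we get
\begin{align}
\Delta^2u(y)\leq\frac2{y+1}+\frac K{2(y+1)(y+2)}. \label{eq:d2bound}
\end{align}

\subsection{Comparison With Binomial Distributions}
Hoeffding's theorem \cite[Th.~3]{hoeffding} states that, among sums of $K$ independent Bernoulli variables with a given mean, the binomial maximizes the expectation of any strictly convex function. Given $v$, the variable $Y$ is such a sum, with mean $K(1+\bar r\cdot v)/2$. Define
\begin{align}
\Psi(x)\triangleq\bbE\big[\phi\big(\Bin(K,\tfrac{1+x}2)\big)\big],\quad x\in[-1,1].
\end{align}
The polynomial $\Psi$ is even, and $\bar r\cdot v$ is uniform on $[-r,r]$. By \eqref{eq:aphi},
\begin{align}
\bbE[a(J)]\leq\frac1r\int_0^r\Psi(x)\,dx, \label{eq:avg}
\end{align}
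where the right side is read as $\Psi(0)$ if $r=0$. Applying \eqref{eq:aphi} to maximally mixed inputs shows that $\sum_jp_K(j)a(j)=\Psi(0)$.

Fix $x\in[0,1)$, and let $p=\frac{1+x}2$ and $Z\sim\Bin(K-2,p)$. Differentiating twice gives $\Psi''(x)=\frac{K(K-1)}4\bbE[\Delta^2\phi(Z)]$. Moreover,
\begin{align}
\bbE\Big[\frac1{Z+1}\Big]&\leq\frac1{(K-1)p},\\
\bbE\Big[\frac1{(Z+1)(Z+2)}\Big]&\leq\frac1{K(K-1)p^2},
\end{align}
because the ratios of the left sides to the right sides are $\mathbb P[\Bin(K-1,p)\geq1]$ and $\mathbb P[\Bin(K,p)\geq2]$. The same bounds hold for $K-2-Z$ with $1-p$ in place of $p$. Combining them with \eqref{eq:d2bound},
\begin{align}
\frac{\Psi''(x)}K&\leq\frac1{1+x}+\frac1{1-x}+\frac1{2(1+x)^2}+\frac1{2(1-x)^2}\notag\\
&=3\delta''(x)+x\delta'''(x)=\big(x\delta(x)\big)'''. \label{eq:ode}
\end{align}
Both $\Psi(x)-\Psi(0)$ and $(x\delta(x))'$ vanish at $0$, together with their first derivatives. Integrating \eqref{eq:ode} twice therefore gives
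\begin{align}
\Psi(x)\leq\Psi(0)+K\big(x\delta(x)\big)'.
\end{align}
The average of the right side over $[0,r]$ is $\Psi(0)+K\delta(r)$. With \eqref{eq:avg}, this proves \eqref{eq:goal}.

\section{Proof of Lemma~\ref{lem:cancel}}\label{app:cancel}
The spectrum computed here is known from port-based teleportation \cite{IH,multiport}. We derive it in the form that we need.

Let $s=|\cS|$, let $\mathcal H_\cT$ be the space of $A_\cT$, and let $|\Phi\rangle$ be the joint state of $A_\cT E_\cT$. The space of $A_\cS$ is an orthogonal sum of $f_{s,k}$ copies of $V_k$ for each spin $k$, and the input state is $2^{-s}\mathbb I$ on each copy. If $s=0$, there is a single copy of $V_0$. Decompose $V_k\otimes\mathcal H_\cT$ into $m_{kj}$ copies of $V_j$ for each $j$. This gives isometries
\begin{align}
Q_{kj\alpha}\colon V_j\to V_k\otimes\mathcal H_\cT,\quad\alpha\in[m_{kj}],
\end{align}
that intertwine the actions of $\SU$ and have orthogonal ranges. Define maps from $V_k$ to the space of $V_jE_\cT$ by
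\begin{align}
L_{kj\alpha}|v\rangle=(Q_{kj\alpha}^\dagger\otimes\mathbb I_{E_\cT})(|v\rangle\otimes|\Phi\rangle).
\end{align}
The partial trace over $P_j$ is the sum over any orthogonal decomposition of $V_j\otimes P_j$ into copies of $V_j$. Hence the spin-$j$ block of the state of $BE_\cT$ is
\begin{align}
\omega_j=2^{-s}\sum_kf_{s,k}\sum_\alpha L_{kj\alpha}L_{kj\alpha}^\dagger .
\end{align}

Let $\SU$ act on $E_\cT$ so that $|\Phi\rangle$ is invariant. Then each $L_{kj\alpha}$ is an intertwiner. By Schur's lemma, $L_{kj\alpha}^\dagger L_{k'j\alpha'}$ vanishes if $k\neq k'$ and is a scalar if $k=k'$. In the latter case, its trace is
\begin{align}
2^{s-K}\tr(Q_{kj\alpha}Q_{kj\alpha'}^\dagger)=2^{s-K}d_j\,1\{\alpha=\alpha'\}.
\end{align}
The nonzero eigenvalues of $\omega_j$ are therefore $2^{-K}f_{s,k}d_j/d_k$, with multiplicity $m_{kj}d_k$ for each $k$. Their total weight is $w(k,j)=2^{-K}f_{s,k}m_{kj}d_j$. Since $\sum_jm_{kj}d_j=2^{K-s}d_k$, we have $\sum_jw(k,j)=p_s(k)$. Using $H(E_\cT)=(K-s)\log2$,
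\begin{align}
\hH(B|E_\cT)&=\sum_{k,j}w(k,j)\Big(\log\frac{2^Kd_k}{f_{s,k}d_j}+\log\frac{d_j}{2^{K-s}}\Big)\notag\\
&=\sum_kp_s(k)\log\frac{2^sd_k}{f_{s,k}}=C_s .
\end{align}

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}
Let $k=K-m$. We compare the output with the de Finetti state used in \cite{CKR}, which for qubits is
\begin{align}
\tau\triangleq\bbE\Big[\big(\tfrac12(\mathbb I+r\cdot\sigma)\big)^{\otimes k}\Big],
\end{align}
with $r$ uniform on the unit ball.

The state $\tau$ commutes with rotations and permutations, so it is a scalar on each $V_j\otimes P_j$. Put $\ell=\frac k2+j+1$ and $\ell'=\frac k2-j$. For a qubit state with eigenvalues $p$ and $q=1-p$, the trace of its $k$-th tensor power over one copy of $V_j$ is $(p^\ell q^{\ell'}-p^{\ell'}q^\ell)/(p-q)$. Since $|r|=|p-q|$ has density $3|r|^2$, the scalar equals
\begin{align}
\frac6{d_j}\int_0^1(p-q)p^\ell q^{\ell'}dp=\frac{6\,\ell!\,\ell'!}{(k+3)!}=\frac{d_j}{f_{k,j}\binom{k+3}3}.
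\end{align}
By \eqref{eq:schur} and \eqref{eq:hHD},
\begin{align}
\hH(B_\cS|A_\cT)=\log\binom{k+3}3-D(\omega_{\tilde B_\cS A_\cT}\|\tau\otimes\omega_{A_\cT}). \label{eq:defin}
\end{align}
The first term is at most $3\log K$. It remains to show that the relative entropy is at least $\frac32\log m-c$ on average over $\cT$.

Measure every qubit with the six operators $(\mathbb I\pm\sigma_a)/6$, $a\in[3]$, and record the outcome as the vector $\pm3e_a\in\mathbb R^3$. The mean outcome of a qubit is its Bloch vector. Let $Z_\cS$ and $Z_\cT$ be the average outcomes in the two groups. Shuffling the qubits in $\cS$ does not affect these averages. Set $\beta=1/108$. By data processing and the Donsker--Varadhan inequality, the relative entropy in \eqref{eq:defin} is at least
\begin{align}
-\beta m\,\bbE_\omega\big[|Z_\cS-Z_\cT|^2\big]-\log\sup_{z\in\mathbb R^3}\bbE_\tau\big[e^{-\beta m|Z_\cS-z|^2}\big]. \label{eq:DV}
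\end{align}

For the first term, condition on the outcomes of measuring the $K$ inputs, whose joint law does not depend on $\cT$. If $Z$ is their average, then $Z_\cS-Z_\cT=\frac Kk(Z-Z_\cT)$. Here $Z_\cT$ is the mean of a sample of size $m$, drawn without replacement from vectors of length $3$. Hence
\begin{align}
\bbE_\cT\bbE_\omega\big[|Z_\cS-Z_\cT|^2\big]\leq\frac{K^2}{k^2}\cdot\frac9m\leq\frac{36}m. \label{eq:sample}
\end{align}

For the second term, write $Z_\cS=r+\xi$ under $\tau$. Given $r$, each coordinate of $\xi$ is a centered average of $k$ independent variables in $[-3,3]$. It is therefore sub-Gaussian with variance proxy $9/k$. By H\"older's inequality and $m\leq k$,
\begin{align}
\bbE\big[e^{\beta m|\xi|^2}\big|r\big]\leq\max_a\bbE\big[e^{3\beta m\xi_a^2}\big|r\big]\leq(1-54\beta)^{-1/2}=\sqrt2 .
\end{align}
Since $|Z_\cS-z|^2\geq\frac12|r-z|^2-|\xi|^2$,
\begin{align}
\bbE_\tau\big[e^{-\beta m|Z_\cS-z|^2}\big]\leq\frac{3\sqrt2}{4\pi}\int_{\mathbb R^3}e^{-\frac{\beta m}2|r-z|^2}dr=c\,m^{-3/2}. \label{eq:flat}
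\end{align}
Substituting \eqref{eq:sample} and \eqref{eq:flat} into \eqref{eq:DV} completes the proof.

\section{Proof of Lemma~\ref{lem:min}}\label{app:min}
\subsection{A Fourier Bound}
Inverses below are taken on supports, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The relative entropy is at most the sandwiched R\'enyi divergence of order $2$ \cite{renyi}; that is, $D(\omega\|\nu)\leq\log\|\nu^{-1/4}\omega\nu^{-1/4}\|_2^2$ for any state $\omega$ and positive operator $\nu$ whose support contains that of $\omega$. Applying this to \eqref{eq:hHD},
\begin{align}
\hH(B|E)\geq-\log\sum_j\frac1{d_j}\big\|\omega_E^{-1/4}\omega_j\omega_E^{-1/4}\big\|_2^2, \label{eq:coll}
\end{align}
where $\omega_j$ is the spin-$j$ block of $\omega_{BE}$.

For $g\in\SU$, let $D_j(g)$ be its action on $V_j$. By \eqref{eq:SW} and the product form of the input,
\begin{align}
\sum_j\tr_{V_j}\big(D_j(g)\omega_j\big)=\bigotimes_{i=1}^K\tr_{A_i}(g\,\rho_{A_iE_i}).
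\end{align}
Conjugate both sides by $\omega_E^{-1/4}=\bigotimes_i\rho_{E_i}^{-1/4}$, take squared norms, and integrate against the normalized Haar measure. By Schur orthogonality, the left side becomes the sum in \eqref{eq:coll}. Therefore
\begin{align}
\hH(B|E)&\geq-\log\int\prod_{i=1}^Kq_i(g)\,dg, \label{eq:fourier}\\
q_i(g)&\triangleq\big\|\rho_{E_i}^{-1/4}\tr_{A_i}(g\,\rho_{A_iE_i})\rho_{E_i}^{-1/4}\big\|_2^2 .
\end{align}

Write $g=x_0\mathbb I+\mathrm i\,x\cdot\sigma$, so that $(x_0,x)$ is uniform on the unit sphere in $\mathbb R^4$. Define the Hermitian operator
\begin{align}
O_i(x)\triangleq\rho_{E_i}^{-1/2}\tr_{A_i}\big((x\cdot\sigma)\rho_{A_iE_i}\big)\rho_{E_i}^{-1/2}.
\end{align}
Its operator norm is at most $|x|$, because the partial trace lies between $-|x|\rho_{E_i}$ and $|x|\rho_{E_i}$. For Hermitian $M$ and $M'$, we have $\|M+\mathrm iM'\|_2^2=\|M\|_2^2+\|M'\|_2^2$. Hence
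\begin{align}
q_i(g)&=x_0^2+x^{\sf T}\Gamma_ix, \label{eq:quad}\\
x^{\sf T}\Gamma_ix&\triangleq\tr\big[\rho_{A_iE_i}\big((x\cdot\sigma)\otimes O_i(x)\big)\big], \label{eq:Gamma}
\end{align}
where $\Gamma_i$ is a real symmetric $3\times3$ matrix with eigenvalues in $[0,1]$. The quadratic form in \eqref{eq:Gamma} measures how well the pretty good measurement on $E_i$ predicts $x\cdot\sigma$; related uncertainty relations appear in \cite{BCW}.

\subsection{Proof of \eqref{eq:min1}}
Take $E$ to be trivial. Then $q_i(g)=x_0^2+(x\cdot r_i)^2$, where $r_i$ is the Bloch vector of $A_i$. This is at most the sum of the squares of two orthonormal coordinates of a uniform point on the unit sphere in $\mathbb R^4$, and that sum is uniform on $[0,1]$. Thus $\int q_i^K\,dg\leq1/(K+1)$. H\"older's inequality and \eqref{eq:fourier} give \eqref{eq:min1}.

\subsection{Proof of \eqref{eq:min2}}
Define $O'_i$ and $\Gamma'_i$ as above, with $E'_i$ in place of $E_i$. For orthogonal unit vectors $x$ and $y$, the operators
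\begin{align}
(x\cdot\sigma)\otimes O_i(x)\otimes\mathbb I\quad\text{and}\quad(y\cdot\sigma)\otimes\mathbb I\otimes O'_i(y)
\end{align}
on $A_iE_iE'_i$ anticommute and have norm at most $1$. The square of their sum is therefore at most $2\mathbb I$. Taking expectations and averaging over $i$, the matrices $\Gamma=\frac1K\sum_i\Gamma_i$ and $\Gamma'=\frac1K\sum_i\Gamma'_i$ satisfy
\begin{align}
x^{\sf T}\Gamma x+y^{\sf T}\Gamma'y\leq\sqrt2. \label{eq:monog}
\end{align}

Let $U$ and $U'$ be the spans of the eigenvectors of $\Gamma$ and $\Gamma'$, respectively, with eigenvalue greater than $1/\sqrt2$. By \eqref{eq:monog}, no unit vector in $U$ is orthogonal to a unit vector in $U'$. If both spaces are nonzero, each must then have dimension one. In all cases,
\begin{align}
\dim U+\dim U'\leq3. \label{eq:dimsum}
\end{align}

Let $x_\perp$ be the projection of $x$ onto the orthogonal complement of $U$ in $\mathbb R^3$, and let $\kappa=1-1/\sqrt2$. By \eqref{eq:quad} and the inequality of arithmetic and geometric means,
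\begin{align}
\prod_{i=1}^Kq_i(g)\leq(x_0^2+x^{\sf T}\Gamma x)^K\leq e^{-\kappa K|x_\perp|^2}.
\end{align}
The vector $x_\perp$ has dimension $3-\dim U$. When this dimension is positive, its density is bounded by an absolute constant on $\{|x_\perp|\leq\frac12\}$, and the remaining region contributes at most $e^{-\kappa K/4}$ to the integral. The integral in \eqref{eq:fourier} is thus at most $c\,K^{-(3-\dim U)/2}$, so
\begin{align}
\hH(B|E)\geq\frac{3-\dim U}2\log K-c .
\end{align}
Adding the corresponding bound for $E'$ and using \eqref{eq:dimsum} proves \eqref{eq:min2}.

\end{document}
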